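\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[A zero--two law for nonlinear semigroups]{A zero--two law for nonlinear semigroups and applications to parabolic equations}
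\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the zero--two law for Markov operators to all nonexpansive maps on spaces of measures, of integrable functions and of bounded functions. This gives a Tauberian theorem for individual orbits with a remainder of optimal order, a regularizing effect for nonlinear semigroups, and a nonlinear version of Doob's convergence theorem. The law needs neither linearity, positivity, compactness nor time regularity. As applications we obtain optimal decay estimates for the time derivative of solutions to nonlinear Fokker--Planck equations and to Bellman--Isaacs equations on the whole space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Linear and nonlinear transition semigroups}
The backward and the forward equation of a Markov process generate contraction semigroups, the first for the supremum norm and the second for the total variation norm. Contractivity survives in many nonlinear models. If the process is steered by one or two players, the backward equation becomes a Bellman or Isaacs equation, whose solution operators are nonexpansive for the supremum norm. If the flux in the forward equation depends on the local density, one obtains a nonlinear Fokker--Planck equation or a viscous conservation law, whose solution operators are nonexpansive in $L^1$.

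On an unbounded state space, the orbits of these semigroups are in general not relatively compact, and there need be no equilibrium that attracts them. The question is then what can still be said about their long-term behavior.

\subsection*{Tauberian theorems and the zero--two law}
Gerlach, Gl\"uck and Kunze \cite{GGK} proved that a bounded positive linear semigroup on an AL-space converges if it contains an AM-compact operator and is mean ergodic in a generalized sense. The geometry of the space matters here, since the statement is false on $L^p$ for $1<p<\infty$ \cite{MSV}. Their theorem concerns all orbits at once. It does not describe individual orbits when invariant measures are lacking, as for the heat equation, and it gives no rate.

For linear operators, the classical tool in that situation is the \emph{zero--two law} of Ornstein and Sucheston \cite{OS}, Foguel \cite{Foguel} and Derriennic \cite{Derriennic}. If $L$ is a positive contraction on $L^1$, then each of the numbers
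\[
	\sup_{\|f\|\le 1}\,\lim_{n\to\infty}\|L^{n+1}f-L^nf\| \qquad\text{and}\qquad \lim_{n\to\infty}\|L^{n+1}-L^n\|
\]
equals $0$ or $2$. If the first one is $0$, every orbit with convergent Ces\`aro means converges. The statement about the second one led to the Katznelson--Tzafriri theorem \cite{KT}. The proofs use linear decompositions of $L^n$, martingales or spectral theory.

The closest nonlinear results concern \emph{averaged} maps $T=(1-\lambda)I+\lambda N$, where $N$ is nonexpansive and $0<\lambda<1$. Their bounded orbits satisfy $T^{n+1}x-T^nx\to0$ by a theorem of Ishikawa \cite{Ishikawa}. Unbounded orbits were treated by Baillon, Bruck and Reich \cite{BBR}, and the rate $n^{-1/2}$ is due to Baillon and Bruck \cite{BB}; see also \cite{CSV}. Solution operators of parabolic equations, however, are not averaged for the norms in question. Already the heat semigroup on $L^1$ has distance $2$ from the identity at all positive times. For other parts of the theory of nonexpansive maps on these spaces we refer to \cite{KL, LN}. To our knowledge, no zero--two law for nonlinear maps has been available.

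\subsection*{Contributions of this article}
We show that both forms of the law hold for every nonexpansive map $T$ on a real AL-space or AM-space with unit. The first form (Theorem~\ref{t.law}) states that, if $T$ has a bounded orbit, then
\[
	\sup_{y\ne z}\,\inf_{m\ge0}\frac{\|(T^{m+1}-T^m)y-(T^{m+1}-T^m)z\|}{\|y-z\|}\in\{0,2\},
\]
and that the value is $0$ precisely when $T^{n+1}x-T^nx\to0$ for all $x$. The second form (Theorem~\ref{t.rate}) assumes that a single map $T^{m+1}-T^m$ has Lipschitz constant less than $2$. It concludes that every orbit, bounded or not, satisfies
\[
	\|T^{n+1}x-T^nx\|\le \frac{C}{\sqrt n}\,\max_{k\le\sqrt n}\|T^kx-x\|.
\]
This is a Tauberian theorem with remainder: the velocity at time $n$ is controlled by the mean velocity up to time $\sqrt n$. The order is optimal, and averaged maps belong to the case $m=0$.

For a parabolic equation, the assumption only asks for a short-time estimate for differences of solutions. The standard local regularity theory provides it, even for rough coefficients, and thereby yields global decay estimates without periodicity, convexity or gradient structure.

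The proof studies the distance between two points of an orbit as a function of their time lag. Whenever this function fails to be convex, four points of the orbit produce a pair $y,z$ whose difference almost reverses its sign in each step. If such pairs are excluded, the function becomes convex in the long run, and for a bounded orbit it must then vanish. As no compactness is used, our results complement those of \cite{GGK} and do not contain them.

\subsection*{Organization of the article}
The zero--two law is proved in Section~\ref{s.law} and its quantitative form in Section~\ref{s.rate}. Section~\ref{s.semigroups} passes to continuous time, and Section~\ref{s.doob} treats the convergence of orbits. Parabolic equations are the subject of Section~\ref{s.applications}.

\section{The zero--two law on AL- and AM-spaces}\label{s.law}

All spaces in this article are real. An \emph{AL-space} is a Banach lattice that is isometrically lattice isomorphic to some $L^1(\mu)$; the space $\cM(\Omega)$ of signed measures on a measurable space is an example. An \emph{AM-space with unit} $\one$ is a Banach lattice whose closed unit ball is the order interval $[-\one,\one]$, such as $B_b(\Omega)$, $C_b(\Omega)$ or $L^\infty(\mu)$. Throughout Sections~\ref{s.law}--\ref{s.doob} we work in the following setting.

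\begin{hyp}\label{h.space}
The set $D\subseteq E$ has at least two points, and one of the following holds.
\begin{enumerate}
	\item[(L)] $E$ is an AL-space, and $x\vee y$ and $x\wedge y$ belong to $D$ for all $x,y\in D$.
	\item[(M)] $E$ is an AM-space with unit, and $D=E$.
\end{enumerate}
\end{hyp}

Let $T\colon D\to D$ be \emph{nonexpansive}, i.e., $\|Tx-Ty\|\le\|x-y\|$ for all $x,y\in D$. We do not assume that $T$ preserves the order. For integers $n\ge0$ and real $r\ge0$ put
\[
	\Delta_nx:=T^{n+1}x-T^nx \qquad\text{and}\qquad \omega_r(x):=\max_{0\le j\le r}\|T^jx-x\|.
\]
The sequence $\|\Delta_nx\|$ is nonincreasing. By subadditivity, the \emph{escape rate}
\[
	\chi(T):=\lim_{n\to\infty}\frac{\|T^nx\|}{n}=\lim_{n\to\infty}\frac{\omega_n(x)}{n}
\]
exists. It does not depend on $x$ and vanishes if some orbit is bounded. Finally, set
\[
	\theta(T):=\sup_{y\ne z}\,\inf_{m\ge0}\frac{\|\Delta_my-\Delta_mz\|}{\|y-z\|}\in[0,2].
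\]

\begin{thm}\label{t.law}
Let $T\colon D\to D$ be nonexpansive.
\begin{enumerate}[\upshape (a)]
	\item If $\theta(T)<2$, then $\lim_{n\to\infty}\|T^{n+1}x-T^nx\|=\chi(T)$ for every $x\in D$.
	\item If $\chi(T)=0$, then $\theta(T)\in\{0,2\}$. In this case $\theta(T)=0$ if and only if $T^{n+1}x-T^nx\to0$ for every $x\in D$.
\end{enumerate}
\end{thm}

The theorem will be deduced from the next proposition, which is the only place where Hypothesis~\ref{h.space} enters. A \emph{Lyapunov function} is a continuous map $G\colon D\to[0,\infty)$ with $G\circ T\le G$.

\begin{prop}\label{p.four}
There are Lyapunov functions $\rho_k$ $(k\ge0)$ and $G_k$ $(k\ge1)$ with the following properties.
\begin{enumerate}[\upshape (a)]
	\item One has $\rho_0=0$, $\rho_1(x)=\|Tx-x\|$, $\rho_k\le\omega_k$ and $G_k\le4k\rho_1$.
	\item For all $x\in D$ and $k\ge1$ there exist $y,z\in D$ and $\eta\ge\|y-z\|$ such that
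	\begin{equation}\label{eq.convex}
		\rho_k(x)+\rho_k(Tx)\le\rho_{k+1}(x)+\rho_{k-1}(x)+2\eta
	\end{equation}
	and, for every $m\ge0$,
	\begin{equation}\label{eq.flip}
		2\eta-\|\Delta_my-\Delta_mz\|\le2G_k(x)-2G_k(T^{m+1}x).
	\end{equation}
\end{enumerate}
\end{prop}

In both cases the proof uses the two outer and the two inner points
\[
	p:=x,\quad q:=T^{k+1}x \qquad\text{and}\qquad u:=Tx,\quad v:=T^kx.
\]
We place $y$ between $p$ and $q$, and $z$ between $u$ and $v$, with $y$ close to $z$. In case (L) this is done with pointwise medians. In case (M) it is an explicit instance of the intersection property of balls studied in \cite{AP}.

\begin{proof}[Proof of Proposition~\ref{p.four} in case \textup{(L)}]
Identify $E$ with $L^1(\mu)$ and let $\rho_k(x):=\|T^kx-x\|$. Fix $k\ge1$. At each point of the measure space, let $I$ be the interval with endpoints $p,q$ and $J$ the interval with endpoints $u,v$. The signed gap between them is
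\[
	g(x):=(u\wedge v-p\vee q)^+-(p\wedge q-u\vee v)^+\in E.
\]
Define the continuous functions
\[
	\sigma(x):=\|p-q\|+\|u-v\| \qquad\text{and}\qquad G_k(x):=\sigma(x)+2\|g(x)\|.
\]
As $\sigma\le2k\rho_1$ and $|g(x)|\le|u-p|$, we have $G_k\le4k\rho_1$. The rest of (a) is clear.

Let $y$ be the pointwise median of $p,q,u$, and $z$ that of $u,v,y$. These are lattice expressions, so $y,z\in D$. Pointwise, $y$ is the projection of $u$ onto $I$, and $z$ is the projection of $y$ onto $J$. Where $I$ and $J$ meet we thus have $y=z$, and elsewhere $y$ and $z$ are the two nearest endpoints. Hence
\begin{equation}\label{eq.between}
	z-y=g(x), \qquad \|y-p\|+\|y-q\|+\|z-u\|+\|z-v\|=\sigma(x).
\end{equation}
Put $\eta:=\|g(x)\|=\|y-z\|$. The triangle inequality gives
\[
	\rho_k(x)+\rho_k(Tx)=\|v-p\|+\|q-u\|\le\sigma(x)+2\eta.
\]
Since $\sigma(x)=\rho_{k+1}(x)+\rho_{k-1}(Tx)$, this implies \eqref{eq.convex}.

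Next we show that the difference of the iterates of $z$ and $y$ stays close to the gap. Let $I',J'\subseteq\R$ be compact intervals with signed gap $\gamma$, let $s,t\in\R$, and put $e:=\dist(s,I')+\dist(t,J')$. Then
\begin{equation}\label{eq.scalar}
	|\gamma|\le|t-s|+e \qquad\text{and}\qquad |t-s-\gamma|\le|t-s|-|\gamma|+2e.
\end{equation}
This is trivial for $\gamma=0$. For $\gamma>0$ one has $t-s\ge\gamma-e$, which gives both claims because $|t-s-\gamma|=(t-s-\gamma)+2(\gamma-t+s)^+$. The case $\gamma<0$ is symmetric.

For $j\ge0$ write $g_j:=g(T^jx)$. We apply \eqref{eq.scalar} pointwise to the intervals belonging to $T^jx$, with $s=T^jy$ and $t=T^jz$. Note that $2\dist(s,[\alpha,\beta])=|s-\alpha|+|s-\beta|-|\alpha-\beta|$. Therefore \eqref{eq.between} and the nonexpansiveness of $T^j$ yield
\[
	2\int e\,d\mu\le\sigma(x)-\sigma(T^jx) \qquad\text{and}\qquad \|T^jz-T^jy\|\le\eta.
\]
Integrating the first inequality in \eqref{eq.scalar} now gives $G_k(T^jx)\le G_k(x)$, so $G_k$ is a Lyapunov function. Integrating the second one gives
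\begin{equation}\label{eq.track}
\begin{split}
	\|T^jz-T^jy-g_j\|&\le\eta-\|g_j\|+\sigma(x)-\sigma(T^jx)\\
	&=G_k(x)-G_k(T^jx)+\|g_j\|-\eta.
\end{split}
\end{equation}

Finally, consecutive gaps have opposite signs. Indeed, wherever $g_m\ne0$, it has the sign of $T^{m+1}x-T^{m+k+1}x$, and wherever $g_{m+1}\ne0$, it has the sign of $T^{m+k+1}x-T^{m+1}x$. Thus $\|g_{m+1}-g_m\|=\|g_{m+1}\|+\|g_m\|$. With \eqref{eq.track} for $j=m$ and $j=m+1$ we obtain
\begin{align*}
	\|\Delta_mz-\Delta_my\|
	&\ge\|g_{m+1}-g_m\|-\sum_{j=m}^{m+1}\|T^jz-T^jy-g_j\|\\
	&\ge2\eta-\sum_{j=m}^{m+1}\big(G_k(x)-G_k(T^jx)\big).
\end{align*}
Since $G_k(T^mx)\ge G_k(T^{m+1}x)$, this proves \eqref{eq.flip}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.four} in case \textup{(M)}]
Let $\rho_k:=G_k:=\omega_k$. These are Lyapunov functions which satisfy (a). Given $x$ and $k$, put
\[
	a:=\tfrac12\omega_{k+1}(x),\qquad b:=\tfrac12\omega_{k-1}(x),\qquad \eta:=(\omega_k(x)-a-b)^+.
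\]
Then \eqref{eq.convex} holds. If $\eta=0$, we take $y=z=x$, and \eqref{eq.flip} is trivial. So let $\eta>0$. We have $\|p-q\|\le2a$ and $\|u-v\|\le2b$. Moreover, each of $p,q$ has distance at most $\omega_k(x)=a+b+\eta$ from each of $u,v$. Consequently, the vectors
\begin{align*}
	y&:=\big(p\vee q-a\one\big)\vee\big(u\vee v-(b+\eta)\one\big),\\
	z&:=\big(u\vee v-b\one\big)\vee\big(p\vee q-(a+\eta)\one\big)
\end{align*}
satisfy
\[
	\|y-p\|,\,\|y-q\|\le a,\qquad \|z-u\|,\,\|z-v\|\le b,\qquad \|y-z\|\le\eta.
\]

Let $m\ge0$. The vector $w:=T^{m+k+1}x-T^{m+1}x$ equals both $T^{m+1}v-T^{m+1}p$ and $T^mq-T^mu$. Add the two expressions, and replace $p,q$ by $y$ and $u,v$ by $z$. This gives
\[
	2\|w\|\le\|\Delta_mz-\Delta_my\|+2a+2b=\|\Delta_mz-\Delta_my\|+2\omega_k(x)-2\eta.
\]
If $\omega_k(T^{m+1}x)=\|w\|$, this is \eqref{eq.flip}. Otherwise $\omega_k(T^{m+1}x)=\omega_{k-1}(T^{m+1}x)\le\omega_{k-1}(x)$. Then \eqref{eq.flip} holds as well, because $\omega_k(x)-\omega_{k-1}(x)\ge2\eta$.
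\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.law}]
(a) Fix $0<c<2-\theta(T)$, $x\in D$ and $k\ge1$. Let $y_n,z_n,\eta_n$ be given by Proposition~\ref{p.four} for the point $T^nx$. For each $n$ there is an $m$ with $\|\Delta_my_n-\Delta_mz_n\|\le(2-c)\eta_n$. Hence \eqref{eq.flip} shows that
\[
	c\eta_n\le2G_k(T^nx)-2\lim_{j\to\infty}G_k(T^jx),
\]
so $\eta_n\to0$. By \eqref{eq.convex}, the limits $r_k:=\lim_n\rho_k(T^nx)$ satisfy $2r_k\le r_{k+1}+r_{k-1}$. As $r_0=0$, it follows that $kr_1\le r_k\le\omega_k(x)$ for all $k$. Thus $\lim_n\|\Delta_nx\|=r_1\le\chi(T)$. The reverse inequality follows from $\|T^nx-x\|\le\sum_{j<n}\|\Delta_jx\|$.

(b) If $\theta(T)<2$, then $\Delta_nx\to0$ for all $x$ by (a). This in turn implies $\theta(T)=0$.
\end{proof}

The following consequence is a Tauberian theorem for individual orbits.

\begin{cor}\label{c.tauber}
Let $D=E$ and $\theta(T)<2$. Suppose that $v\in E$ satisfies $T(y+sv)=Ty+sv$ for all $y\in E$ and $s\in\R$. If $T^nx/n\to v$, then $T^{n+1}x-T^nx\to v$.
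\end{cor}

\begin{proof}
The map $\tilde T:=T-v$ has the iterates $\tilde T^n=T^n-nv$. So $\theta(\tilde T)=\theta(T)$ and $\chi(\tilde T)=0$, and Theorem~\ref{t.law} applies.
\end{proof}

If $Ty=Ly+f$ with a linear contraction $L$, the corollary says that $L^nf$ converges whenever its Ces\`aro means do. If $T$ is the dynamic programming operator of a stochastic game on $B_b(\Omega)$, one may take $v=\lambda\one$. Then uniform convergence of the average value to a constant $\lambda$ implies uniform convergence of the value of one additional stage.

\begin{rem}
Hypothesis~\ref{h.space} cannot be dropped. For $1<p<\infty$, the rotation $T(s,t)=(-t,s)$ is an isometry of $(\R^2,\|\cdot\|_p)$, and $0<\theta(T)<2$ by strict convexity. Since the Euclidean plane embeds isometrically into $L^1$ and into $L^\infty$, it is also not enough that $D$ is convex.
\end{rem}

\section{A Tauberian theorem with optimal remainder}\label{s.rate}

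We now assume that one $m$ works for all pairs $y,z$. Write $\Lip$ for the Lipschitz constant of a map on $D$, and note that always $\Lip(T^{m+1}-T^m)\le2$.

\begin{thm}\label{t.rate}
Let $T\colon D\to D$ be nonexpansive, and suppose that
\[
	\Lip(T^{m+1}-T^m)\le2-c
\]
for some $m\ge0$ and $c\in(0,2]$. Then, for all $x\in D$ and $n\ge1$,
\[
	\|T^{n+1}x-T^nx\|\le26\,\sqrt{\frac{m+1}{c\,n}}\;\max_{k\le\sqrt n}\|T^kx-x\|.
\]
\end{thm}

The proof iterates the following estimate, in which $M:=18(m+1)/c$.

\begin{lem}\label{l.step}
Under the assumptions of Theorem~\ref{t.rate}, for all $x\in D$ and all integers $L,Q\ge1$,
\[
	\|\Delta_Qx\|\le\frac{\omega_L(x)}{L}+\frac{ML^2}{6Q}\,\|Tx-x\|.
\]
\end{lem}

\begin{proof}
Fix $k\ge1$, and let $\eta_n$ be given by Proposition~\ref{p.four} for the point $T^nx$. By \eqref{eq.flip} we have $c\eta_n\le2G_k(T^nx)-2G_k(T^{n+m+1}x)$. The right hand side telescopes, so
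\[
	\sum_{n\ge0}2\eta_n\le\frac{4(m+1)}{c}\,G_k(x)\le\frac{16(m+1)}{c}\,k\rho_1(x).
\]
Put $F(k):=Q^{-1}\sum_{n=0}^{Q-1}\rho_k(T^nx)$. Summing \eqref{eq.convex} along the orbit and using $\rho_k(x)\le k\rho_1(x)$, we obtain
\[
	2F(k)-F(k+1)-F(k-1)\le\frac1Q\Big(\rho_k(x)+\sum_{n\ge0}2\eta_n\Big)\le\frac{Mk}{Q}\,\rho_1(x).
\]
Since $F(0)=0$ and $\sum_{k=1}^{L-1}(L-k)k\le L^3/6$, this yields
\[
	LF(1)-F(L)=\sum_{k=1}^{L-1}(L-k)\big(2F(k)-F(k+1)-F(k-1)\big)\le\frac{ML^3}{6Q}\,\rho_1(x).
\]
It remains to note that $F(1)\ge\|\Delta_Qx\|$ and $F(L)\le\omega_L(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rate}]
As $6\sqrt{18}<26$, it suffices to prove
\begin{equation}\label{eq.rate}
	\|\Delta_nx\|\le6\sqrt{M/n}\;\omega_{\sqrt n}(x).
\end{equation}
We use induction on $n$. For $n\le36M$ the claim follows from $\|\Delta_nx\|\le\omega_1(x)$. For $n>36M$ put
\[
	N:=\lfloor n/2\rfloor\ge n/4,\qquad Q:=n-N\ge n/2,\qquad L:=\big\lfloor\sqrt{n/M}\big\rfloor\ge\tfrac12\sqrt{n/M}.
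\]
Lemma~\ref{l.step} for the point $T^Nx$ and the induction hypothesis for $N$ give
\[
	\|\Delta_nx\|\le2\sqrt{M/n}\;\omega_{\sqrt n}(x)+\tfrac13\|\Delta_Nx\|\le(2+4)\sqrt{M/n}\;\omega_{\sqrt n}(x).\qedhere
\]
\end{proof}

\begin{rems}
(a) The order $n^{-1/2}$ is optimal. If $R$ is the shift on $\ell^1(\mathbb{Z})$ and $T=(I+R)/2$, then $\|T-I\|=1$, whereas a unit vector $e_0$ of the standard basis satisfies $\|\Delta_ne_0\|=2^{-n}\binom{n}{\lfloor n/2\rfloor}\sim\sqrt{2/(\pi n)}$.

(b) For linear $T$ the theorem gives $\|T^{n+1}-T^n\|=O(n^{-1/2})$, so it contains the uniform zero--two law. For nonlinear $T$ the Lipschitz constants themselves need not tend to $0$: the map $Tx=(x-1)^+$ on $D=[0,\infty)$ has $\Lip(T^{n+1}-T^n)=1$ for all $n$.

(c) An averaged map satisfies $\Lip(T-I)\le2\lambda<2$. Under Hypothesis~\ref{h.space} we therefore recover the rate of \cite{BB}, with a larger constant.
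\end{rems}

\section{A regularizing effect for nonlinear semigroups}\label{s.semigroups}

A \emph{nonexpansive semigroup} on $D$ is a family $(S_t)_{t\ge0}$ of nonexpansive maps of $D$ with $S_0=I$ and $S_{t+s}=S_tS_s$. No continuity or measurability in $t$ is required. The preceding results apply to each map $S_h$. If the assumption of Theorem~\ref{t.rate} holds uniformly for small $h$, they even give bounds for difference quotients.

\begin{thm}\label{t.semigroup}
Let $(S_t)_{t\ge0}$ be a nonexpansive semigroup on $D$. Suppose that there are an integer $m\ge0$, $c\in(0,2]$ and $h_0\in(0,\infty]$ such that
\[
	\Lip\big(S_{(m+1)h}-S_{mh}\big)\le2-c \qquad\text{for all real } 0<h\le h_0.
\]
Then there is a constant $C=C(m,c)$ such that, for all $x\in D$ and $t,\delta>0$,
\[
	\frac{\|S_{t+\delta}x-S_tx\|}{\delta}\le\frac C\ell\,\sup_{s\le\ell}\|S_sx-x\|,
	\qquad\text{where } \ell:=\min\big\{t,\sqrt{h_0t}\big\}.
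\]
\end{thm}

In particular, locally bounded orbits are automatically Lipschitz continuous away from $t=0$. Such effects are known for gradient flows in Hilbert spaces \cite{Brezis} and for homogeneous equations \cite{BC}. For linear semigroups, conditions of this kind are related to holomorphy \cite{Kato}.

\begin{proof}
The quantity $W(s,\delta):=\sup_{0<r\le\delta}\|S_{s+r}x-S_sx\|$ is nonincreasing in $s$. Let $h:=\min\{h_0,t/12\}$, so that $\ell/\sqrt{12}\le\sqrt{ht}\le\ell$. For $0<r\le h$ we apply \eqref{eq.rate} to $T=S_r$ and $n=\lfloor t/(2r)\rfloor$. Since $n\ge t/(4h)$ and $r\sqrt n\le\ell$, this gives
\begin{equation}\label{eq.coarse}
	W(t/2,h)\le12\sqrt{Mh/t}\;\sup_{s\le\ell}\|S_sx-x\|.
\end{equation}

Next let $0<r\le\delta\le h$, and apply Lemma~\ref{l.step} with $T=S_r$ and $L=2$ to the point $S_sx$. Taking the supremum over $r$, we find
\[
	W(s+Q\delta,\delta)\le\frac12\Big(1+\frac{2M}{Q}\Big)W(s,2\delta) \qquad (Q\in\N).
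\]
Starting from $s=t/2$, we use this successively with $\delta=2^{-j}h$ and $Q=j^2$ for $j=1,2,\dots$. The total time needed is at most $h\sum_jj^22^{-j}=6h\le t/2$. With $C_1:=\prod_j(1+2M/j^2)<\infty$ we obtain
\[
	W(t,2^{-j}h)\le C_12^{-j}\,W(t/2,h) \qquad (j\ge0).
\]
Hence $\|S_{t+\delta}x-S_tx\|\le2C_1\delta\,W(t/2,h)/h$ for $\delta\le h$. By the triangle inequality this extends to all $\delta>0$, and the assertion follows from \eqref{eq.coarse}.
\end{proof}

\section{Doob's theorem for nonlinear maps}\label{s.doob}

For orbits with a cluster point, no uniformity in the pair $y,z$ is needed. We call a nonexpansive map $T\colon D\to D$ \emph{aperiodic} if for all $y\ne z$ in $D$ there is an $m\ge0$ with $\|\Delta_my-\Delta_mz\|<2\|y-z\|$.

\begin{thm}\label{t.doob}
If $T$ is aperiodic, then every orbit with a cluster point in $D$ converges to a fixed point. In particular, if all orbits are relatively compact in $D$, then they all converge if and only if $T$ is aperiodic.
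\end{thm}

\begin{proof}
Let $x^*\in D$ be a cluster point of $(T^nx)$. Then $\chi(T)=0$, and every Lyapunov function $G$ is constant on the orbit of $x^*$, with value $\lim_nG(T^nx)$. Apply Proposition~\ref{p.four} to $x^*$ and any $k\ge1$. By \eqref{eq.flip},
\[
	2\eta\le\|\Delta_my-\Delta_mz\|\le2\|y-z\|\le2\eta \qquad\text{for all } m\ge0.
\]
Aperiodicity forces $y=z$ and $\eta=0$. So $k\mapsto\rho_k(x^*)$ is convex by \eqref{eq.convex}, and $k\rho_1(x^*)\le\omega_k(x^*)=o(k)$. Hence $Tx^*=x^*$. The sequence $\|T^nx-x^*\|$ is thus nonincreasing, and it tends to $0$.

Conversely, if all orbits converge, then $\Delta_my\to0$ for every $y$, so $T$ is aperiodic.
\end{proof}

\begin{example}
Let $E=\cM(\Omega)$, where the $\sigma$-algebra on $\Omega$ is countably generated. Suppose that differences are transported by sub-Markovian kernels, i.e.,
\[
	T^jy-T^jz=\int_\Omega k_j(\xi,\cdot)\,(y-z)(d\xi),
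\]
where $k_j$ may depend on $y$ and $z$. Then $T$ is aperiodic if for each pair $y,z$ there is an $m$ such that $k_m(\xi,\cdot)$ and $k_{m+1}(\xi,\cdot)$ are mutually singular for no $\xi$.

In the setting of Doob's classical theorem, $T$ is a linear Markov operator with an invariant probability measure and mutually equivalent transition probabilities. The above condition then holds with $m=1$, and the orbits are relatively compact as a consequence of \cite[Lem.~4.2]{GGK}. So Theorem~\ref{t.doob} gives their convergence in total variation.
\end{example}

\section{Applications}\label{s.applications}

We treat a nonlinear forward equation in Subsection~\ref{s.fp} and a nonlinear backward equation in Subsection~\ref{s.isaacs}. Unbounded drift coefficients are considered in Subsection~\ref{s.unbounded}. For linear equations, it is known that Harnack inequalities force bounded entire solutions to be stationary \cite{CW, Rossi}. The results below are nonlinear and quantitative.

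Throughout, $\Lambda\ge1$ is an ellipticity constant and $\beta\ge0$ is a bound for the drift. If $\beta=0$, we read $1/\beta$ as $\infty$.

\subsection{Nonlinear Fokker--Planck equations}\label{s.fp}

Consider the equation
\begin{equation}\label{eq.fp}
	\partial_tu=\Div\ba(x,u,\nabla u) \qquad\text{on } (0,\infty)\times\R^d.
\end{equation}

\begin{hyp}\label{h.fp}
The map $\ba\colon\R^d\times\R\times\R^d\to\R^d$ is measurable, $\ba(x,0,0)=0$, and for all arguments
\begin{align*}
	\big(\ba(x,r,p)-\ba(x,r,q)\big)\cdot(p-q)&\ge\Lambda^{-1}|p-q|^2,\\
	|\ba(x,r,p)-\ba(x,s,q)|&\le\Lambda|p-q|+\beta|r-s|.
\end{align*}
\end{hyp}

This includes viscous conservation laws $\partial_tu+\Div f(x,u)=\Delta u$ with a flux that is only measurable in $x$. By the theory of monotone operators \cite[Ch.~2]{Lions}, each $u_0\in L^2$ determines a unique weak solution in $C([0,\infty);L^2)\cap L^2_{\mathrm{loc}}([0,\infty);H^1)$.

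We use the following result of Aronson \cite{Aronson}. Let $A(t,x)$ and $B(t,x)$ be measurable, with $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$, $|A|\le3\Lambda$ and $|B|\le\beta$. Then the solutions of
\begin{equation}\label{eq.linear}
	\partial_tw=\Div(A\nabla w+Bw)
\end{equation}
in the above class are given by $w(t,x)=\int\Gamma(t,x,y)w(0,y)\,dy$, where $\Gamma\ge0$ and $\int\Gamma(t,x,y)\,dx=1$. Bounded solutions satisfy interior H\"older estimates, and $\Gamma$ satisfies two-sided Gaussian bounds on bounded time intervals. After scaling, the lower bound gives a constant $\gamma=\gamma(d,\Lambda)>0$ with
\begin{equation}\label{eq.aronson}
	\Gamma(t,x,y)\ge\gamma t^{-d/2} \qquad\text{whenever } |x-y|^2\le t\le2\beta^{-2}.
\end{equation}

\begin{thm}\label{t.fp}
Assume Hypothesis~\ref{h.fp}, and let $u$ solve \eqref{eq.fp} with $u_0\in L^1\cap L^2$.
\begin{enumerate}[\upshape (a)]
	\item There is a constant $C=C(d,\Lambda)$ such that, for all $t,\delta>0$,
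	\[
		\frac{\|u(t+\delta)-u(t)\|_1}{\delta}\le C\Big(\frac1t+\frac{\beta}{\sqrt t}\Big)\|u_0\|_1.
	\]
	\item If the measures $|u(t_n,x)|\,dx$ are tight for some sequence $t_n\to\infty$, then $u(t)$ converges in $L^1$ to a stationary solution.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The difference $w=u-\tilde u$ of two solutions satisfies an equation of the form \eqref{eq.linear}. To see this, put $B:=\big(\ba(x,u,\nabla\tilde u)-\ba(x,\tilde u,\nabla\tilde u)\big)/w$ and
\[
	e:=\frac{\nabla w}{|\nabla w|},\qquad
	\zeta:=\frac{\ba(x,u,\nabla u)-\ba(x,u,\nabla\tilde u)}{|\nabla w|},\qquad
	A:=(\zeta\cdot e)I+\zeta e^{\mathsf T}-e\zeta^{\mathsf T},
\]
with $B=0$ where $w=0$ and $A=I$ where $\nabla w=0$. Then $Ae=\zeta$, the symmetric part of $A$ is $(\zeta\cdot e)I$, and the required bounds hold.

As $0$ is a solution, the solution operators $S_t$ thus form a nonexpansive semigroup on the sublattice $D=L^1\cap L^2$ of $L^1$, and $\|u(s)-u_0\|_1\le2\|u_0\|_1$. For $h\le\beta^{-2}$, both $\Gamma(h,\cdot,y)$ and $\Gamma(2h,\cdot,y)$ are at least $\gamma(2h)^{-d/2}$ on the ball of radius $\sqrt h$ about $y$, by \eqref{eq.aronson}. So there is $c=c(d,\Lambda)>0$ with
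\[
	\int|\Gamma(2h,x,y)-\Gamma(h,x,y)|\,dx\le2-c \qquad (y\in\R^d).
\]
Hence $\Lip(S_{2h}-S_h)\le2-c$, and Theorem~\ref{t.semigroup} applies with $m=1$ and $h_0=\beta^{-2}$.

(b) The function $u$ itself solves an equation of the form \eqref{eq.linear}. By the Gaussian upper bound and the H\"older estimate, the functions $u(t)$, $t\ge1$, are uniformly bounded and equicontinuous. Tightness therefore gives a cluster point $u^*\in L^1\cap L^\infty$ with respect to the $L^1$-norm. By (a), $u^*$ is fixed by every $S_\delta$. So $\|u(t)-u^*\|_1$ is nonincreasing and tends to $0$.
\end{proof}

\begin{rems}\label{r.fp}
(a) If $v\in H^1_{\mathrm{loc}}$ is any stationary weak solution, integrable or not, then $u-v$ solves an equation which again satisfies Hypothesis~\ref{h.fp}. So the estimate also holds for $u_0\in v+(L^1\cap L^2)$, with $\|u_0-v\|_1$ in place of $\|u_0\|_1$.

(b) The estimate is optimal in both $t$ and $\beta$. For the equation $\partial_tu=\Delta u+\beta\partial_1u$, the time derivative of the Gaussian kernel has $L^1$-norm comparable to $1/t+\beta/\sqrt t$.
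\end{rems}

\subsection{Bellman--Isaacs equations}\label{s.isaacs}

Next consider
\begin{equation}\label{eq.isaacs}
	\partial_tu=F(x,\nabla u,\nabla^2u) \qquad\text{on } (0,\infty)\times\R^d,
\end{equation}
where
\[
	F(x,p,X):=\sup_{i}\,\inf_{j}\big\{\tr(a^{ij}(x)X)+b^{ij}(x)\cdot p+f^{ij}(x)\big\}
\]
and $i,j$ run through the action sets of the two players.

\begin{hyp}\label{h.isaacs}
The symmetric matrices $a^{ij}$, the vectors $b^{ij}$ and the scalars $f^{ij}$ are Lipschitz continuous in $x$, uniformly in $i,j$. The functions $f^{ij}$ are uniformly bounded, $\Lambda^{-1}I\le a^{ij}\le\Lambda I$, and $|b^{ij}|\le\beta$.
\end{hyp}

The Lipschitz continuity only serves to make the problem well posed and does not enter our constants. Let $E=\mathit{BUC}(\R^d)$ be the space of bounded uniformly continuous functions, an AM-space with unit. For each $u_0\in E$ there is a unique viscosity solution that is bounded and uniformly continuous on bounded time intervals, and the comparison principle holds \cite{CIL, FS}. Hence the solution operators $S_t$ form a nonexpansive semigroup on $E$.

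Let $\cP^+(X)$ and $\cP^-(X)$ be the supremum and the infimum of $\tr(aX)$ over $\Lambda^{-1}I\le a\le\Lambda I$. The difference $w$ of two solutions satisfies, in the viscosity sense,
\begin{equation}\label{eq.pucci}
	\cP^-(\nabla^2w)-\beta|\nabla w|\le\partial_tw\le\cP^+(\nabla^2w)+\beta|\nabla w|.
\end{equation}
This is the usual doubling of variables. If $w-\varphi$ has a strict local maximum, penalize with $|x-y|^2/(2\eps)$ and put $p=(x-y)/\eps$. Then \cite[Thm.~8.3]{CIL} gives matrices $X,Y$ with
\[
	\partial_t\varphi\le\cP^+(\nabla^2\varphi)+\beta|\nabla\varphi|+F(x,p,X)-F(y,p,Y),
\]
and the last difference is at most $o(1)$ as $\eps\to0$ by \cite[Ex.~3.6]{CIL}.

We also use the Krylov--Safonov estimate \cite{KS}; see \cite{Wang} and \cite[Sect.~4]{KST} for viscosity solutions. In scaled form it provides $C_0,\kappa>0$, depending only on $d$ and $\Lambda$, such that every bounded continuous solution of \eqref{eq.pucci} on $(0,\infty)\times\R^d$ satisfies
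\begin{equation}\label{eq.ks}
	|w(t,x)-w(s,x)|\le C_0\Big(\frac{t-s}{t}\Big)^{\kappa}\sup|w| \qquad\text{for } 0<t/2\le s\le t\le\beta^{-2}.
\end{equation}

\begin{thm}\label{t.isaacs}
Assume Hypothesis~\ref{h.isaacs}, let $u$ solve \eqref{eq.isaacs} with $u_0\in E$, and let $\lambda\in\R$. There is a constant $C=C(d,\Lambda)$ such that, for all $t,\delta>0$ and $\ell:=\min\{t,\sqrt t/\beta\}$,
\begin{equation}\label{eq.remainder}
	\Big\|\frac{u(t+\delta)-u(t)}{\delta}-\lambda\Big\|_\infty\le\frac C\ell\,\sup_{s\le\ell}\|u(s)-u_0-\lambda s\|_\infty.
\end{equation}
In particular, the following assertions are equivalent:
\begin{enumerate}[\upshape (i)]
	\item $u(t)/t\to\lambda$ uniformly on $\R^d$ as $t\to\infty$.
	\item $\|\partial_tu-\lambda\|_{L^\infty((t,\infty)\times\R^d)}\to0$ as $t\to\infty$.
\end{enumerate}
If $u-\lambda t$ is bounded, then the norm in \textup{(ii)} is $O(1/t+\beta/\sqrt t)$.
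\end{thm}

\begin{proof}
After replacing $f^{ij}$ by $f^{ij}-\lambda$, we may assume that $\lambda=0$. Choose $m\ge1$ with $C_0(m+1)^{-\kappa}\le1$. Applied to differences of solutions, \eqref{eq.ks} gives
\[
	\Lip\big(S_{(m+1)h}-S_{mh}\big)\le1 \qquad\text{for } 0<h\le\frac{\beta^{-2}}{m+1}.
\]
So \eqref{eq.remainder} follows from Theorem~\ref{t.semigroup}. If (i) holds, the right hand side of \eqref{eq.remainder} tends to $0$, which gives (ii). The converse follows by integration, and the last claim is immediate from \eqref{eq.remainder}.
\end{proof}

The theorem does not assume that the ergodic problem $F(x,\nabla v,\nabla^2v)=\lambda$ has a solution. The bound is optimal by the example in Remarks~\ref{r.fp}(b) and duality.

\subsection{Equations with unbounded drift}\label{s.unbounded}

Since the dependence on $\beta$ is explicit, a truncation argument gives local estimates for unbounded drift coefficients. No invariant measure is assumed. For linear operators, the result thus also applies in the third alternative of \cite[Thm.~7.4]{GGK}, where the semigroup does not converge.

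\begin{cor}\label{c.unbounded}
Assume Hypothesis~\ref{h.isaacs} with $f^{ij}=0$, but replace the bound for the drift by $|b^{ij}(x)|\le K(1+|x|)^\alpha$, where $K\ge1$ and $0\le\alpha<1/3$. Let $u$ be a bounded continuous viscosity solution of \eqref{eq.isaacs} with $u_0\in E$. Then
\[
	|u(t+\delta,x)-u(t,x)|\le C\,t^{-\frac{1-3\alpha}{2-2\alpha}}\sup|u|
\]
for $t\ge1$, $0\le\delta\le1$ and $|x|\le t^{1/(1-\alpha)}$, where $C=C(d,\Lambda,K,\alpha)$. In particular, every locally uniform limit of a sequence $u(t_n)$ with $t_n\to\infty$ is a stationary solution.
\end{cor}

\begin{proof}
We may assume that $\sup|u|=1$. Put $\tau:=t^{1/(1-\alpha)}$, $R:=N\tau$ and $\beta:=K(1+R)^\alpha$, with $N\ge2$ to be chosen. Compose each $b^{ij}$ with the projection onto the closed ball of radius $R$ about $0$, and let $\tilde u$ solve the resulting equation with initial value $u_0$. Constants are solutions, so $|\tilde u|\le1$. By Theorem~\ref{t.isaacs},
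\[
	\|\tilde u(t+\delta)-\tilde u(t)\|_\infty\le C\beta/\sqrt t.
\]

Inside the ball, $u-\tilde u$ satisfies \eqref{eq.pucci} and vanishes at time $0$. The function
\[
	V(s,y):=2\exp\Big(\sqrt{1+|y|^2}-R+\big(\Lambda(d+1)+\beta+1\big)s\Big)
\]
satisfies $\partial_sV>\cP^+(\nabla^2V)+\beta|\nabla V|$, and $V\ge2$ for $|y|=R$. Hence $|u-\tilde u|\le V$ in the ball. Now $t\le\tau$ and $\beta t\le K(2N)^\alpha\tau$. As $\alpha<1$, we can choose $N=N(d,\Lambda,K,\alpha)$ so large that $V(s,x)\le2e^{-\tau}$ for $s\le2t$ and $|x|\le\tau$. Thus
\[
	|u(t+\delta,x)-u(t,x)|\le4e^{-\tau}+C\beta/\sqrt t\le C't^{\frac{\alpha}{1-\alpha}-\frac12},
\]
which is the claimed estimate. If $u(t_n)\to v$ locally uniformly, then $u(t_n+\cdot)\to v$ locally uniformly on $[0,1]\times\R^d$. So $v$ is a stationary solution by the stability of viscosity solutions.
\end{proof}

\begin{rem}
The exponent $1/3$ agrees with the one-dimensional linear theory. For the operator $\partial_x^2+b\,\partial_x$ with $b(x)=x^\alpha$ for large $x$, the variance of the passage time to a distant point is of the order $\int b^{-3}\,dx$. It stays bounded if $\alpha>1/3$, and the diffusion then has tail events that are not invariant under time shifts; see \cite{Roesler}.
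\end{rem}

\end{document}
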